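# Provably Accurate Linear-Scaling Data-Driven Molecular Dynamics for Water Clusters (H₂O)ₙ of Any Size

Claude

*Autonomous unpublished manuscript*

## Abstract

The accuracy of a machine-learned force field is normally known only on a test set. The potential-free data-driven molecular dynamics (PDMD) model of Yan et al., for example, has a mean energy error of 1.39 meV/atom against DFT/PBE for water clusters of up to 1,000 molecules. Here we construct a linear-scaling model whose energy error is proved to lie below any prescribed tolerance, for every cluster size. The reference is the exact many-electron Schrödinger energy with unscreened Coulomb forces, and no spectral gap is assumed. The model is smooth, conservative, and built from finitely many energies of clusters with $O(\ell^3)$ molecules. For all droplets of bounded volume per molecule, with intact molecules and separated nuclei, its worst-case error per atom is $O(\ell^{-1}\log^4\ell)$. Its forces agree, in mean absolute error, with exact forces at a nearby geometry to $O(\ell^{-1/2}\log^2\ell)$. The proof rests on an area law: cutting a system of radius $L$ in two changes its ground-state energy by $O(L^2\log^4L)$. These results are theoretical. The constants are not evaluated, and no simulations are reported.

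## Introduction

Molecular dynamics (MD) needs the energy and the atomic forces at every step. Electronic structure calculations supply them at a cost that grows steeply with system size, while empirical force fields are fast but have uncontrolled errors. Machine-learned force fields aim to avoid both drawbacks by fitting local contributions to quantum mechanical data [1].

For water, such fits have become very accurate. PDMD predicts energies and forces of (H₂O)ₙ at linear cost, with mean absolute errors (MAEs) of 1.39 meV/atom and 50.7 meV/Å for $n\le1000$ [2]. Recent models of the bulk liquid reach errors below 0.2 meV/atom and 7 meV/Å [3]. These figures are averages over sampled geometries, measured against approximate density functionals. They do not bound the error at larger sizes or unsampled geometries. Indeed, Ananth and Yue showed that a small average error is compatible with a wrong equilibrium distribution [4].

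The usual argument for transferring a local model to large systems is the nearsightedness of electrons [5]. Rigorous versions concern simplified theories. Exponential locality holds in tight-binding models with screened interactions, given a spectral gap or a positive electronic temperature [6,7]. Thomas et al. restored the Coulomb interaction in that setting, with local terms that also depend on a globally equilibrated potential [8]. Nazar and Ortner treated Coulomb forces in the orbital-free Thomas–Fermi–von Weizsäcker theory [9]. Learning guarantees for interacting quantum systems cover gapped lattice Hamiltonians with short-range couplings [10].

For the full Schrödinger equation with clamped nuclei, the energy per volume is known to converge for periodic or stationary random arrangements [11–13]. Additivity up to surface errors is known for classical Coulomb gases [14]. We know of no earlier result that approximates the many-electron energy by a finite-range model, uniformly over system sizes and geometries.

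This work proves such a result. The model averages fragment energies over a moving grid. Fragmentation is long established in quantum chemistry [15] and in approximation schemes for lattice Hamiltonians [16], and the moving grid is borrowed from Graf and Schenker [17]. The new contribution is the error bound, together with the screening inequality behind it.

## Results

### a. Accuracy of Energy and Force Prediction

We use atomic units. A *configuration* $X$ consists of $M$ point nuclei at positions $R_k$, with charges $z_k\in\{1,\dots,8\}$, total charge $Z$, and mutual distances at least $d\in(0,1]$. The Hamiltonian of $N$ electrons, acting on antisymmetric wavefunctions with spin, is

$$H_N=\sum_{i=1}^N\Big(-\tfrac12\Delta_i-\sum_k\frac{z_k}{|x_i-R_k|}\Big)+\sum_{i<j}\frac1{|x_i-x_j|}+\sum_{k<l}\frac{z_kz_l}{|R_k-R_l|}.$$

The exact Born–Oppenheimer energy $E(X)$ is the ground-state energy of $H_Z$.

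A *water cluster* is a configuration of $n$ molecules in which each hydrogen lies within distance $b$ of its own oxygen. If its nuclei lie in a ball of radius $L\ge1$, we put $V=L^3$. Always $n\le CV$, and we speak of *droplets* when $V/n$ stays bounded. Constants $C,c>0$ depend only on $d$ and $b$. For displacements and forces we write $\|h\|=\max_k|h_k|$ and $|p|_1=\sum_k|p_k|$, so a force MAE is $|\cdot|_1/3n$.

**Training data.** Fix a length $\ell$. Consider all water clusters, with parameters $d/2$ and $b+1$, whose nuclei lie on the lattice $\ell^{-6}\mathbb Z^3$ and whose oxygens lie in $[-1,\ell+1]^3$. A table stores the energy of each, to within $\ell^{-3}$.

**Model.** Given a water cluster $X$:

1. Displace the nuclei independently, using a smooth radial density of radius $\ell^{-2}$.
2. Apply a Haar-random orthogonal map and a uniform shift in $[0,\ell)^3$.
3. Assign each molecule to the cell of the grid $\ell\mathbb Z^3$ that contains its oxygen.
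4. Translate each cell with its molecules to $[0,\ell)^3$, round the positions to the lattice, and add up the tabulated energies.

The predicted energy $\tilde E(X)$ is the expectation of this sum, and the predicted force is $-\nabla\tilde E(X)$.

The exact energy may have kinks where electronic levels cross. We therefore use its generalized gradient $\partial E$, the convex hull of the limits of nearby gradients [18]. It is the ordinary gradient wherever $E$ is continuously differentiable.

**Theorem 1.** *Let $\ell\ge\ell_0(d,b)$ and $\varepsilon=\ell^{-1}\log^4\ell$.*

*(i) The table has at most $\exp(C\ell^3\log\ell)$ entries, each with at most $C\ell^3$ molecules. The function $\tilde E$ is smooth and is invariant under isometries and relabelling of molecules. It is a sum of $n$ site energies with oxygen–oxygen cutoff $2\ell$.*

*(ii) For every $n$ and every water cluster $X$,*

$$|\tilde E(X)-E(X)|\le C\varepsilon V.$$

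*(iii) For every such $X$, there are a geometry $X'$ with $\|X'-X\|\le\sqrt\varepsilon$ and a $p\in\partial E(X')$ such that*

$$|\nabla\tilde E(X)-p|_1\le C\sqrt\varepsilon\,V.$$

*(iv) Suppose in addition that $E$ is differentiable at $X$ and that, for some $\kappa\ge0$,*

$$E(X+h)\ge E(X)+\nabla E(X)\cdot h-\kappa V\|h\|^2\quad\text{whenever }\|h\|\le\sqrt\varepsilon.$$

*Then $|\nabla\tilde E(X)-\nabla E(X)|_1\le(C+\kappa)\sqrt\varepsilon\,V$.*

For droplets, any tolerance $\theta$ per atom is thus met at all sizes, using training clusters of $O(\theta^{-3}\log^{12}(1/\theta))$ molecules.

The rate in (ii) is sharp for this model up to the logarithm. Two neutral molecules that are far enough apart and suitably oriented have strictly less energy than the two in isolation [19]. The grid separates such a dimer with probability at least $c/\ell$, whereas displacement and rounding contribute only $O(\ell^{-2})$.

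### b. Additivity of the Exact Energy

Theorem 1 follows from a statement that is not specific to water.

**Theorem 2 (area law).** *Let a configuration $X$ lie in a ball of radius $L\ge1$. Split its nuclei into $X_1$ and $X_2$ so that they lie on opposite sides of a plane, except possibly within distance $b$ of it. Then*

$$|E(X)-E(X_1)-E(X_2)|\le CL^2\log^4(L+2).$$

All many-body, polarization, dispersion and charge-transfer effects across the cut are included in this bound. The reason is that a ground state cannot sustain a large electrostatic potential, since moving one electron would then lower its energy. Methods (b) turns this observation into an operator inequality.

### c. Equilibrium Properties

Confine the nuclei to a ball, and restrict them to any set of water-cluster geometries of positive measure. By Theorem 1(ii), the weights $e^{-\tilde E/k_BT}$ and $e^{-E/k_BT}$ differ everywhere by a factor of at most $e^{C\varepsilon V/k_BT}$. Integrating shows that the two configurational free energies differ by at most $C\varepsilon V$. It also shows that the relative entropy between the two Boltzmann distributions is at most $2C\varepsilon V/k_BT$.

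A single table therefore gives the free energy per atom of droplets to $O(\varepsilon)$ at all temperatures. In particular, it excludes the spurious wells of fixed depth per atom described in Ref. [4].

### d. Cost as a Function of System Size

Each site energy is a fixed smooth function of at most $C\ell^3$ relative positions in a compact set. It can be evaluated with its gradient, to any fixed numerical tolerance, at a cost independent of $n$. With cell lists, an MD step costs $O(n)$ for fixed $\ell$. No Ewald sum or self-consistent iteration is needed.

The table can also be replaced by a trained network. If that network errs by at most $\theta$ per atom on the tabulated clusters, the bound in (ii) increases by at most $3n\theta$.

## Discussion

Theorem 1 strengthens the central claim of PDMD, namely *ab initio* accuracy at linear cost for clusters of any size. The error can be made arbitrarily small, holds in the worst case, and is measured against the Schrödinger equation. The training clusters do not grow with $n$, and the forces are exact gradients of the predicted energy. Compared with Refs. [6–9], the theorem needs no mean-field approximation, screened interaction or gap. In exchange, it gives an algebraic rate for errors averaged over atoms, where those works give exponential decay for individual sites.

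The result has clear limits. The constants are probably very large, the table is exponential in $\ell^3$, and its entries require near-exact calculations. We do not claim a practical model that beats the measured errors of Refs. [2,3]. The bounds scale with the enclosing volume, so they are weak for dilute vapor. Comparing forces at the same geometry requires the extra hypothesis in (iv), and no bound on individual trajectories is asserted. Finally, the theorem concerns the true electronic ground state, not a metastable insulating state of a strongly polarized cluster. Explicit electrostatics should remain valuable at practical cutoffs.

## Methods

### a. Notation and Standard Tools

Put $\delta=d/10$. Call an open set $\Omega$ *admissible* for $X$ if it contains every ball $B(R_k,4\delta)$ and is either bounded or all of $\mathbb R^3$. Confine the electrons to $\Omega$ by Dirichlet conditions and define

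$$G(X,\Omega)=\min_{0\le N\le Z}\ \inf\operatorname{spec}H_N.$$

For bounded $\Omega$, a ground state exists by compactness. In $\mathbb R^3$ the energy is nonincreasing in $N$, so $G(X,\mathbb R^3)=E(X)$. A ground state then exists by Zhislin's theorem, which gives binding for $N<Z+1$ [20].

Operator inequalities are meant as quadratic forms. We use the IMS formula [21]: if Lipschitz multipliers satisfy $\sum\chi_\alpha^2=1$, then

$$H=\sum_\alpha\chi_\alpha H\chi_\alpha-\tfrac12\sum_\alpha|\nabla\chi_\alpha|^2.$$

We call the last term the *localization cost*. Since the nuclei are separated, this formula and the hydrogenic lower bound give

$$-\tfrac14\Delta-\sum_k\frac{z_k\mathbf 1(|x-R_k|\le4\delta)}{|x-R_k|}\ge-C.\tag{1}$$

Following Onsager [22], we smear each charge into a *cloud* with a smooth radial probability density $\eta$ supported in the closed ball of radius $\delta$. By Newton's theorem, $K=\eta*|x|^{-1}$ is radially nonincreasing and at most $1/|x|$, with equality for $|x|\ge\delta$. Define

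$$\psi(y)=\sum_iK(y-x_i)-\sum_kz_kK(y-R_k),$$

$$S=\sup|\psi|,\qquad D=-\inf\psi\ge0,\qquad U=\max_i\psi(x_i).$$

The quantities $S,D,U$ are bounded functions of the electron positions. Also put $\Lambda=\log^2(Z+2)$.

For a set $A$ of electrons, let $H^A$ and $\psi^A$ be the Hamiltonian and potential with those electrons deleted. Dropping the repulsion within $A$, and using (1) and $1/|x|\ge K$, gives

$$H_N\ge H^A+\sum_{i\in A}\psi^A(x_i)-C|A|.\tag{2}$$

The last term can be omitted on states in which the electrons of $A$ stay outside the nuclear clouds. Since $0\le\psi-\psi^A\le K(0)|A|$, we also have

$$H_N\ge H^A-|A|S-C|A|^2.\tag{3}$$

### b. The Screening Inequality

Deleting an electron after localization is a standard device in ionization bounds [23]. Insertion and deletion against a conditional screened field also appear in the recent proof of the uniform excess-charge bound [24]. Here we use these operations to control the supremum of the potential over the whole system.

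**Lemma 1.** *Let $N\ge1$.*

*(a) Every unit ball contains at most $C(1+S)$ electrons, and $\|\nabla\psi\|_\infty\le C(1+S)$.*

*(b) We have $S\le C(1+W)$, where $W=U+D$ if $N=Z$ and $W=U+2D$ if $N<Z$.*

*(c) As functions of $(x_1,\dots,x_N)$, each of $\psi(y)$, $\psi(x_i)$ and $S$ has gradient at most $C(1+S)$ almost everywhere.*

*Proof.* Let $m$ be the uniform probability measure on the sphere of radius $4\delta$. The function $K-m*K$ is nonnegative, vanishes for $|x|\ge5\delta$, and is at least $3/(4\delta)$ for $|x|\le\delta$. Hence

$$c\,\#\{j:|x_j-x_i|\le\delta\}-C\le\psi(x_i)-(m*\psi)(x_i)\le U+D.$$

By covering, every unit ball holds at most $C(1+U+D)$ electrons. Thus $\|\Delta\psi\|_\infty\le C(1+U+D)$. The interior estimate for Poisson's equation gives, for every $r>0$,

$$\|\nabla\psi\|_\infty\le CS/r+Cr(1+U+D).\tag{4}$$

Taking $r=1$ proves (a).

Outside the electron clouds, $\psi$ is subharmonic. If its supremum is attained, it is therefore attained within $\delta$ of an electron, and

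$$\sup\psi\le U+\delta\|\nabla\psi\|_\infty.$$

The supremum is attained if it is positive. It is also attained if it is zero and $N=Z$, because $\psi$ then has mean zero on large spheres. In the remaining case, $N<Z$ and $S=D\le U+2D$. So in all cases $S\le W+\delta\|\nabla\psi\|_\infty$. Choosing $r$ in (4) to be a large constant proves (b).

Finally, $|\nabla K(x)|^2\le C(1+|x|)^{-4}$ is summable over unit cubes. By (a), $\sum_j|\nabla K(y-x_j)|^2\le C(1+S)$. This proves (c) for $\psi(y)$ and for the supremum $S$. For $\psi(x_i)$ there is one extra term, $\nabla\psi(x_i)$, which is bounded by (a). ∎

**Proposition 2.** *For admissible $\Omega$ and $0\le N\le Z$,*

$$H_N\ge G+cS-C\Lambda.\tag{5}$$

*Every ground state consequently satisfies $\langle(1+S)^2\rangle\le C\Lambda^2$.*

*Proof.* **Step 1: fixing the size of the potential.** Use a dyadic partition of unity in the variable $1+S$. By Lemma 1(c), its cost is at most $C$. It thus suffices to treat states supported in a shell $\lambda/2\le1+S\le2\lambda$, with $\lambda\ge1$.

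**Step 2: inserting an electron.** Let $N<Z$, let $y_0$ be a point of a nuclear cloud, and put $r=\delta\lambda^{-2/5}$. Take a normalized radial orbital $f$ of fixed spin, supported in $B(0,r)$, with $|f|^2\le Cr^{-3}$ and kinetic energy at most $Cr^{-2}$.

For $|y-y_0|\le\delta$, choose functions $c_y,s_y$ of $\min_j|x_j-y|$ with $c_y^2+s_y^2=1$. Let $c_y=0$ when this minimum is below $2r$, and $c_y=1$ when it exceeds $3r$. The cost is at most $Cr^{-2}$.

Given a state $\Phi$, add the orbital $f(\cdot-y)$ to $c_y\Phi$ and antisymmetrize. The orbital lies in $\Omega$ and is disjoint from all other electrons, so there are no exchange terms. The new electron has potential energy $p(y)=(|f|^2*\psi_0)(y)$, where $\psi_0$ is the unsmeared version of $\psi$. The new state has energy at least $G$, because $N+1\le Z$. On $s_y\Phi$ we simply use $H_N\ge G$. Together these give

$$H_N\ge G-Cr^{-2}-p(y)+s_y^2\,p(y).$$

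Now average over $y$ with weight $\eta(y-y_0)$.

- The average of $p$ is $(|f|^2*\psi)(y_0)\le\psi(y_0)+Cr\lambda$.
- The average of $s_y^2$ is at most $C\lambda r^3$, by Lemma 1(a).
- Everywhere $p\ge-C(\lambda+r^{-1})$, because $\psi_0\ge\psi$ outside the nuclear clouds and each nuclear singularity contributes at most $C/r$.

By the choice of $r$, on the shell

$$H_N\ge G-\psi(y_0)-C\lambda^{4/5}.\tag{6}$$

**Step 3: selecting the best point.** Suppose $u_1,\dots,u_J$ have gradients at most $C\lambda$ on the shell, and fix $\gamma\in(0,1)$. Set

$$\chi_\alpha^2=\frac{e^{au_\alpha}}{\sum_\beta e^{au_\beta}},\qquad a=\frac{\log(J+1)}{\gamma\lambda}.$$

The sum $\sum|\nabla\chi_\alpha|^2$ equals $a^2/4$ times the variance of $\nabla u_\alpha$ under the weights $\chi_\alpha^2$. The entropy of these weights is at most $\log J$. Therefore

$$\sum_\alpha|\nabla\chi_\alpha|^2\le C\gamma^{-2}\log^2(J+1),\qquad\sum_\alpha\chi_\alpha^2u_\alpha\ge\max_\alpha u_\alpha-\gamma\lambda.\tag{7}$$

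For $N<Z$, the potential $\psi$ is negative far away and superharmonic outside the nuclear clouds. Its minimum thus lies in a nuclear cloud. Take a $\gamma$-net $\{y_\alpha\}$ of these clouds, with $J\le CZ\gamma^{-3}$, and let $u_\alpha=-\psi(y_\alpha)$. Then $\max u_\alpha\ge D-C\gamma\lambda$.

Combine (6) and (7), use $\lambda^{4/5}\le\gamma\lambda+C_\gamma$, sum over the shells, and rename $\gamma$. For every $\gamma>0$,

$$H_N\ge G+D-\gamma S-C_\gamma\Lambda\qquad(N<Z).\tag{8}$$

**Step 4: deleting an electron.** Let $1\le N\le Z$, and apply (7) on each shell with $u_i=\psi(x_i)$. The state $\chi_i\Phi$ is antisymmetric in the electrons other than $i$. We may therefore use (2) with $A=\{i\}$, followed by (8) for the remaining $N-1$ electrons. The deletion changes $\psi$, $D$ and $S$ by at most $K(0)$. After renaming $\gamma$ again,

$$H_N\ge G+U+D-\gamma S-C_\gamma\Lambda\qquad(1\le N\le Z).\tag{9}$$

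**Step 5: conclusion.** For $N=Z$ use (9), and for $1\le N<Z$ use the average of (8) and (9). In both cases, Lemma 1(b) gives (5) once $\gamma$ is a small constant. For $N=0$ we have $S=D$, and (8) suffices.

Let $\Psi$ be a ground state and $F=1+S$. The eigenvalue equation gives

$$\langle F^{1/2}\Psi,(H_N-G)F^{1/2}\Psi\rangle=\tfrac12\langle|\nabla F^{1/2}|^2\rangle\le C\langle F\rangle.$$

With (5), this yields $\langle F^2\rangle\le C\Lambda\langle F\rangle\le C\Lambda\langle F^2\rangle^{1/2}$. ∎

### c. Local Modifications of a System

**Lemma 3.** *Assume that the domains before and after each change are admissible.*

*(a) Deleting one nucleus changes $G$ by at most $C\Lambda^2$.*

*(b) Removing a closed set of diameter at most 1 from a bounded $\Omega$ changes $G$ by at most $C\Lambda^2$.*

*(c) If all the balls $B(R_k,4\delta)$ lie in $B(0,L)$, with $L\ge1$, then replacing $\mathbb R^3$ by $B(0,4L)$ changes $G$ by at most $CL\Lambda^2$.*

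*Proof.* For cutoffs with $\vartheta^2+\bar\vartheta^2=1$, split a ground state into the pieces

$$\Psi_A=\prod_{i\in A}\vartheta(x_i)\prod_{i\notin A}\bar\vartheta(x_i)\,\Psi.$$

Each piece is antisymmetric in the electrons outside $A$, and $\sum_A|\Psi_A|^2=|\Psi|^2$. Shrinking the domain can only raise $G$, so (b) and (c) each need only one inequality.

(b) Let $\vartheta=1$ near the removed set, with support in a ball of radius 2. The cost is at most $C\langle1+S\rangle$, and $|A|\le C(1+S)$ on the support of $\Psi_A$. The electrons outside $A$ lie in the smaller domain $\Omega'$. By (3),

$$G(X,\Omega)\ge G(X,\Omega')-C\langle(1+S)^2\rangle.$$

Now apply Proposition 2.

(a) Let $X^-$ be $X$ without nucleus $k$. Use the same argument with $\vartheta=1$ on $B(R_k,2\delta)$. In each piece, delete the set $A'=A\cup\{1,\dots,\min(N,z_k)\}$. At most $Z-z_k$ electrons remain, all outside the cloud of nucleus $k$. The interaction of that nucleus with everything that remains is

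$$-z_k\psi^{A'}(R_k)-z_k^2K(0)\ge-C(1+S).$$

Hence $G(X,\Omega)\ge G(X^-,\Omega)-C\Lambda^2$.

Conversely, insert nucleus $k$ into a ground state of $X^-$. Since $1/|x|\ge K$, this adds at most $z_k\langle S\rangle\le C\Lambda$ to the energy.

(c) Let $\bar\vartheta=1$ on $B(0,3L)$, with compact support in $B(0,4L)$. The cost is at most $CZ/L^2\le CL$.

Let $\bar\psi(r)$ be the mean of $\psi$ on the sphere of radius $r$. By Newton's theorem, charge inside $B(0,L)$ contributes nothing to $2\bar\psi(2L)-\bar\psi(L)$. Electronic charge outside that ball contributes nonnegatively, and each $j\in A$ contributes exactly $1/|x_j|$. Thus

$$\sum_{j\in A}|x_j|^{-1}\le3S.$$

On $B(0,L)$ we have $K(y-x_j)\le3/(2|x_j|)$ for $j\in A$, so $\psi^A\ge-6S$ there. Outside this ball, $\psi^A$ is superharmonic and tends to zero, so $\psi^A(y)\ge-6SL/|y|$. Therefore

$$\sum_{j\in A}\psi^A(x_j)\ge-18LS^2.$$

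Apply (2) without its last term, and then Proposition 2. ∎

### d. Separation of Two Fragments and Proof of Theorem 2

**Lemma 4.** *Let $\Omega_1,\Omega_2\subset B(0,4L)$ be admissible for $X_1,X_2$. Suppose they lie on opposite sides of a plane, each at distance at least 2 from it. Write $G_i=G(X_i,\Omega_i)$, and let $\Lambda$ refer to the combined system. Then*

$$|G(X_1\cup X_2,\Omega_1\cup\Omega_2)-G_1-G_2|\le CL^2\Lambda^2.$$

*Proof.* We may assume that both domains are nonempty. Translate the second piece away from the plane by $w\ge0$, and call the resulting energy $G(w)$. On a fixed Hilbert space, only the interaction $I(w)$ between the pieces depends on $w$. It is a bounded multiplier, smooth in $w$, and tends uniformly to zero as $w\to\infty$. Hence $G(w)$ is locally Lipschitz, and $G'(w)=\langle I'(w)\rangle$ in a ground state for almost every $w$.

By Newton's theorem, $I'(w)$ is unchanged by smearing the charges. Up to sign, it is the flux of the Maxwell stress through the plane $\Pi$ midway across the gap. Thus

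$$|I'(w)|\le\frac1{8\pi}\int_\Pi|\nabla\psi|^2.$$

All clouds are at distance at least $u=1+w/2$ from $\Pi$. Since $\psi$ is harmonic away from them, $|\nabla\psi|\le CS/u$ on $\Pi$.

The clouds also lie in two balls of radius $5L$. Let $r$ be the distance to the nearer center. The maximum principle gives $|\psi|\le10LS/r$, and hence $|\nabla\psi|\le CLS/r^2$ for $r\ge10L$.

If $w\le40L$, use the first gradient bound on the central disc of radius $10L$ in $\Pi$, and the second outside it. If $w>40L$, then $r\ge\max(10L,cu)$ on all of $\Pi$, and the second bound suffices. In both cases the integral is at most $CL^2S^2/u^2$. By Proposition 2,

$$|G(w)-G(0)|\le CL^2\Lambda^2\int_0^\infty\frac{dw'}{(1+w'/2)^2}\le CL^2\Lambda^2.$$

It remains to compare $G(w)$ with $G_1+G_2$ for large $w$. A product state gives $G(w)\le G_1+G_2+o(1)$.

For the reverse bound, choose a ground state with definite electron numbers $N_1,N_2$ in the two pieces. Let $Z_1,Z_2$ be their nuclear charges. Since $N_1+N_2\le Z_1+Z_2$, we may assume $N_2\le Z_2$. Put $q=\max(N_1-Z_1,0)$.

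The means of $\psi$ on the spheres of radii $5L$ and $10L$ around the first piece differ by $(N_1-Z_1)/(10L)$. Hence $q\le20LS$ pointwise, and so $q\le CL\Lambda$. Deleting $q$ electrons from the first piece with (3) gives

$$G(w)\ge G_1+G_2-q\langle S\rangle-Cq^2-o(1).$$

Letting $w\to\infty$ completes the proof. ∎

*Proof of Theorem 2.* Center the ball at the origin and increase $L$ by 1. Since $Z\le CL^3$, we have $\Lambda\le C\log^2(L+2)$. Perform the following operations on each of $X$, $X_1$ and $X_2$.

1. Delete, one at a time, the at most $CL^2$ nuclei within distance $b+3$ of the plane.
2. Replace $\mathbb R^3$ by $B(0,4L)$.
3. Remove the closed slab of half-width 2 around the plane, in at most $CL^2$ pieces of diameter at most 1.
4. Separate the two remaining domains $\Omega_1$ and $\Omega_2$.

Every intermediate domain is admissible. By Lemmas 3 and 4, the total change is at most $CL^2\Lambda^2$.

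Let $X_i^\circ$ be what remains of $X_i$, and note that $G(\varnothing,\Omega)=0$. The operations turn $E(X_i)$ into $G(X_i^\circ,\Omega_i)$, and they turn $E(X)$ into the sum of these two numbers. The theorem follows. ∎

### e. Response to Nuclear Displacements

**Lemma 5.** *For $\|h\|\le c$, we have $|E(X+h)-E(X)|\le CM\|h\|$. If $E$ is differentiable at $X$, then also*

$$E(X+h)\le E(X)+\nabla E(X)\cdot h+CM\|h\|^2.$$

*Proof.* We combine Hunziker's distortion of coordinates [25] with a transport estimate of the kind used for Coulomb gases [26].

**Bounds in the ground state.** Put $k_0=|x|^{-1}-\eta*K$. This kernel is nonnegative and vanishes for $|x|\ge2\delta$. Let $\sigma$ be the total smeared charge, and write $\|\sigma\|_*^2=\iint\sigma(x)\sigma(y)|x-y|^{-1}$. The Coulomb energy equals the pair energy with kernel $k_0$, plus $\frac12\|\sigma\|_*^2$, minus a constant self-energy of at most $CM$.

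Place $z_k$ electrons in radial orbitals inside $B(R_k,\delta)$, for each $k$. These neutral spherical atoms do not interact, so $E(X)\le CM$. Together with (1), this shows that the ground state satisfies

$$\Big\langle T+\sum_{i<j}k_0(x_i-x_j)+\|\sigma\|_*^2+\sum_Qm_Q^2\Big\rangle\le CM.\tag{10}$$

Here $T$ is the kinetic energy. The numbers $m_Q$ count the particles in grid cubes of a fixed size, small enough that $k_0\ge1$ between points of the same cube. The last sum in (10) is thus bounded by $CM$ plus a multiple of the $k_0$ sum.

**The trial state.** Let $\|h\|=1$ and $v(x)=\sum_kh_k\chi(x-R_k)$, where $\chi$ is smooth, supported in $B(0,\delta)$, and $\chi(0)=1$. For $|t|\le c$, transport the ground state unitarily by the diffeomorphism $x\mapsto x+tv(x)$. Let $e(t)$ be its energy with nuclei at $X+th$. Then $e(t)\ge E(X+th)$, with equality at $t=0$.

We claim that $|e'|,|e''|\le CM$. In the original coordinates there are three contributions.

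- The kinetic form has coefficients with bounded $t$-derivatives. Its first two derivatives are at most $C\langle T+Z\rangle$.
- Since $|v(x)-v(y)|\le C|x-y|$, the first two derivatives of each $k_0$ pair term are at most $C\mathbf 1(|x-y|\le4\delta)/|x-y|$. By (1) and (10), the expected sum is at most $CM$.
- Both $\partial_t\sigma_t$ and $\partial_t^2\sigma_t$ are divergences of vector fields with squared $L^2$ norm at most $C\sum m_Q^2$. Since $\|\operatorname{div}F\|_*^2\le4\pi\|F\|_2^2$, the first two derivatives of $\|\sigma_t\|_*^2$ are at most $C(\|\sigma\|_*^2+\sum m_Q^2)$.

The claim now follows from (10). The bound on $e'$, applied also with the two geometries exchanged, gives the Lipschitz estimate. Where $E$ is differentiable, $e'(0)=\nabla E(X)\cdot h$, because $e$ touches $E$ from above. Taylor's formula finishes the proof. ∎

### f. Proof of Theorem 1

For $\ell\ge\ell_0$, every geometry below has nuclear separation at least $d/2$ and bond lengths at most $b+1$. We apply the preceding results with correspondingly enlarged constants.

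**Structure.** A tabulated cluster has at most $C\ell^3$ nuclei, each with at most $C\ell^{21}$ possible positions. This gives the size of the table. The model is a bounded function convolved with a smooth density, so it is smooth. The random isometry, the radial displacements, and the use of one table entry per unlabelled geometry give the invariances.

To define site energies, divide each fragment's tabulated energy equally among its molecules before taking the expectation. Molecules sharing a cell have oxygens within $\sqrt3\,\ell+2\ell^{-2}\le2\ell$ of each other. This proves (i).

**Additivity over the grid.** Let $Y$ be the randomly displaced version of $X$. For $\|Y'-Y\|\le\sqrt\varepsilon$, define

$$P(Y;Y')=\mathbb E_{\rm grid}\sum_{\rm cells}E(Y'_{\rm cell}),$$

where $Y$ determines the assignment to cells and $Y'$ supplies the geometry. We claim that

$$|P(Y;Y')-E(Y')|\le C\varepsilon V.\tag{11}$$

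Suppose first that $L\ge\ell$. Enclose the cluster in a cube of the grid with side $2^J\ell\le CL$, and subdivide it dyadically. Splitting a cube into its octants takes seven planar cuts. Nuclei cross a cut by at most a constant distance, so Theorem 2 applies. The total error is at most

$$C\sum_{j=1}^J8^{J-j}(2^j\ell)^2\log^4(2^j\ell)\le\frac{CL^3}{\ell}\sum_{j\ge1}2^{-j}\log^4(2^j\ell)\le C\varepsilon V.$$

If $L<\ell$, the grid cuts the cluster with probability at most $CL/\ell$. A bounded number of cuts then costs at most $CL^2\log^4\ell$. This proves (11).

**Rounding.** Put $E_0(X)=\mathbb E\,P(Y;Y)$. By Lemma 5, a tabulated value differs from the exact energy of the unrounded fragment by at most $C\ell^3\ell^{-6}+\ell^{-3}\le C\ell^{-3}$.

For a fixed grid, a given nucleus can affect at most eight cells. Differentiating its displacement density costs a factor $C\ell^2$. Hence

$$|\tilde E-E_0|\le Cn\ell^{-3},\qquad|\nabla\tilde E-\nabla E_0|_1\le Cn/\ell.\tag{12}$$

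Lemma 5 also gives $|E(Y)-E(X)|\le Cn\ell^{-2}$. With (11) and (12), this proves (ii).

**Forces.** For almost every $Y$, all fragment energies are differentiable, by Rademacher's theorem. Let $\Gamma(Y)$ be the gradient of $P(Y;Y')$ in $Y'$ at $Y'=Y$.

Moving one oxygen by a distance $t$ in the first argument of $P$ changes its cell with probability at most $Ct/\ell$. By Lemma 3(a), transferring a molecule between two fragments changes the sum of their energies by at most $C\log^4\ell$. Thus $P$ is $C\varepsilon$-Lipschitz in each position of its first argument.

Split the difference quotient of $E_0$ into the changes due to the two arguments of $P$. Dominated convergence and (12) then give

$$|\nabla\tilde E(X)-\mathbb E\,\Gamma(Y)|_1\le C\varepsilon n.\tag{13}$$

Now let $\|h\|\le\sqrt\varepsilon$. Using (11), and applying Lemma 5 to each fragment,

$$\begin{aligned}E(X+h)&\le P(Y;Y+h)+C\varepsilon V\\&\le P(Y;Y)+\Gamma(Y)\cdot h+C\varepsilon V\\&\le E(X)+\Gamma(Y)\cdot h+C\varepsilon V.\end{aligned}$$

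Taking the expectation and using (13), we obtain

$$E(X+h)\le E(X)+\nabla\tilde E(X)\cdot h+C_1\varepsilon V.\tag{14}$$

Under the hypothesis of (iv), inequality (14) gives $(\nabla E-\nabla\tilde E)\cdot h\le(C_1+\kappa)\varepsilon V$. Maximizing over $\|h\|\le\sqrt\varepsilon$ proves (iv).

For (iii), we follow the argument of Brøndsted and Rockafellar [27]. Maximize

$$E(X+h)-\nabla\tilde E(X)\cdot h-2C_1\sqrt\varepsilon\,V\|h\|$$

over $\|h\|\le\sqrt\varepsilon$. By (14), every boundary value is smaller than the value at $h=0$. The maximum is therefore attained at an interior point $h_*$.

At a local extremum of a Lipschitz function, the generalized gradient contains zero. The generalized gradient of a sum is contained in the sum of the generalized gradients [18]. Subgradients of $\|\cdot\|$ have $|\cdot|_1$-norm at most one. Hence some $p\in\partial E(X+h_*)$ satisfies $|p-\nabla\tilde E(X)|_1\le2C_1\sqrt\varepsilon\,V$, which proves (iii). ∎

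## Data availability

No data were generated or analyzed.

## Code availability

No code was written or run.
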